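\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title[Stabilizing non-Haken Heegaard splittings]{Stabilizing Heegaard splittings of non-Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every even $g \geq 100$ there is a closed, non-Haken, hyperbolic 3-manifold with two strongly irreducible Heegaard surfaces of genus $g$ whose common stabilizations all have genus greater than $\frac{21}{20}g - 4$, even when orientations are ignored. Thus the Stabilization Conjecture fails for non-Haken manifolds. The proof uses a lower bound on the number of stabilizations, in terms of distance in the curve complex, that does not depend on the genus.
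\end{abstract}

\maketitle

\section{Introduction}

A \textit{Heegaard surface} in a closed, connected, orientable 3-manifold $M$ is a surface $\Sigma$ that cuts $M$ into two handlebodies $H^-$ and $H^+$. It is \textit{strongly irreducible} if every essential disk in $H^-$ meets every essential disk in $H^+$. To \textit{stabilize} $\Sigma$ is to add an unknotted handle, and the result of $k$ stabilizations is unique up to isotopy. By the Reidemeister--Singer theorem, any two Heegaard surfaces in $M$ have isotopic stabilizations. The least genus at which this happens is their \textit{stable genus}. Our surfaces are unoriented, so an isotopy may exchange the two handlebodies.

The Stabilization Conjecture~\cite[Problem 3.89]{kirby} predicts that two Heegaard surfaces of genus $g$ have stable genus at most $g+1$. It is false in general, but has remained open for \textit{non-Haken} manifolds, those that are irreducible and contain no closed, two-sided, incompressible surface. We settle this case:

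\begin{Thm}
\label{mainthm}
For every even $g \geq 100$ there is a closed, orientable, non-Haken, hyperbolic 3-manifold containing two strongly irreducible Heegaard surfaces of genus $g$ whose stable genus is greater than $\frac{21}{20} g - 4$.
\end{Thm}

Hass, Thompson and Thurston~\cite{htt} found Heegaard surfaces that need many stabilizations before they are isotopic to themselves with the opposite orientation. Johnson~\cite{flip} showed that this happens whenever the Hempel distance is large enough, so by work of Li~\cite{li} it happens in non-Haken manifolds. In these examples the two unoriented surfaces coincide. Unoriented counterexamples in closed manifolds were given by Johnson~\cite{bounding}, Bachman~\cite{bachman} and Takao~\cite{takao}, all by gluing manifolds along essential surfaces, and Mossessian~\cite{moss} gave examples in knot exteriors. To our knowledge, no closed example was known in which the manifold is non-Haken or both surfaces are strongly irreducible. The non-Haken case of the conjecture is discussed by Bachman in~\cite{critical}.

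In the other direction, Rubinstein and Scharlemann~\cite{rs} bounded the stable genus of two genus $g$ surfaces in a non-Haken manifold by $13g - 9$, and Johnson~\cite{upper} gave the bound $\frac{7}{2} g - 1$. So the number of stabilizations in Theorem~\ref{mainthm} has the largest possible order of growth. We have not tried to optimize the constants.

Let $\HH^\pm$ be the set of essential loops in $\Sigma$ that bound disks in $H^\pm$. The \textit{Hempel distance} $d(\Sigma)$ is the distance from $\HH^-$ to $\HH^+$ in the curve complex. Johnson's comparison of sweep-outs~\cite{flip, bounding} bounds the stable genus of $\Sigma$ and a surface that is not one of its stabilizations from below by $\frac12 d(\Sigma)$. This says nothing about two surfaces of the same genus $g$, because by Scharlemann and Tomova~\cite{stomova} they are isotopic once $d(\Sigma) > 2g$. We need a bound on the number of added handles rather than on the total genus. In its simplest form it reads as follows:

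\begin{Thm}
\label{distthm}
Let $\Sigma$ be a Heegaard surface of genus $g \geq 3$ in $M$, and let $\Sigma'$ be a Heegaard surface that is isotopic neither to $\Sigma$ nor to a stabilization of $\Sigma$. Then the stable genus of $\Sigma$ and $\Sigma'$ is at least $g + \frac14 (d(\Sigma) - 7)$.
\end{Thm}

The idea comes from Johnson's proof~\cite{medium} that a Heegaard splitting of distance greater than three has finite mapping class group. He follows a sweep-out through an isotopy and stops at the moment when it ceases to span a fixed sweep-out. At that moment the moving surface still contains a nearly horizontal copy of $\Sigma$, which uses up its genus while making almost no progress in the curve complex. We show that when the moving surface has $k$ extra handles, the progress is bounded in terms of $k$ alone. We do this relative to a subsurface, in the spirit of Johnson, Minsky and Moriah~\cite{jmm}. The manifolds are built by adapting Agol's construction of small links~\cite{agol} so that they can be swept out in two perpendicular directions.

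Sections~\ref{sweepsect} and~\ref{spansect} introduce sweep-outs and the spanning and splitting conditions, and Section~\ref{curvesect} analyzes the transition between them. The examples are defined in Section~\ref{examplesect}. We show that they are non-Haken in Section~\ref{wallsect}, estimate their distance in Section~\ref{twistsect} and compare their two Heegaard surfaces in Section~\ref{fibersect}. Both theorems are proved in Section~\ref{proofsect}.

\section{Sweep-outs}
\label{sweepsect}

Through the end of Section~\ref{curvesect}, $\Sigma$ is a Heegaard surface of genus $g \geq 3$. A \textit{sweep-out} for $\Sigma$ is a smooth function $f : M \to [-1,1]$ such that $K^\pm = f^{-1}(\pm 1)$ is a spine of $H^\pm$ and $f$ has no critical points away from the spines. We fix one and write $\Sigma_t = f^{-1}(t)$. We identify the complement of the spines with $\Sigma \times (-1,1)$, so that a loop in a level $\Sigma_t$ can be regarded as a loop in $\Sigma$. We take the spines to be trivalent and $f$ to be standard near them. Thus each point of $K^\pm$ has a neighborhood that meets the nearby levels in annuli or pairs of pants bounded by loops of $\HH^\pm$.

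Fix a union $\mu$ of disjoint essential loops in $\Sigma$, possibly empty, such that $\Sigma \setminus \mu$ is connected and no component of $\mu$ is in $\HH^- \cup \HH^+$.

\begin{Def}
A loop in $\Sigma$ is \textit{visible} if it is essential and is not isotopic to a component of $\mu$. We write $d_\mu$ for distance in the subgraph of the curve complex spanned by the visible loops, and put $d_\mu(\Sigma) = d_\mu(\HH^-, \HH^+)$.
\end{Def}

If $\mu$ is empty then $d_\mu(\Sigma) = d(\Sigma)$. If $d_\mu(\Sigma) \geq 2$ then $\Sigma$ is strongly irreducible, and we may use Scharlemann's no nesting lemma:

\begin{Lem}[Lemma 2.2 in \cite{local}]
\label{nestlem}
If $\Sigma$ is strongly irreducible and an essential loop in $\Sigma$ bounds an embedded disk in $M$ transverse to $\Sigma$, then the loop is in $\HH^- \cup \HH^+$.
\end{Lem}

Let $\Theta \subset \Sigma$ be a connected graph whose complement is an open regular neighborhood of $\mu$, or an open disk if $\mu$ is empty. A \textit{test graph} is a graph in some level $\Sigma_t$ that is isotopic to $\Theta$ in that level.

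\begin{Def}
Let $S$ be a closed surface bounding a submanifold $U \subset M$. The level $\Sigma_t$ is \textit{mostly below} $S$ if it contains a test graph in the interior of $U$, and is \textit{mostly above} $S$ if it contains a test graph disjoint from $U$.
\end{Def}

Both conditions are open in $S$ and $t$. A visible loop meets every test graph in its level, and every neighborhood of a test graph contains a visible loop. On the other hand, a test graph can be moved off any family of disjoint loops that are not visible. So if $\Sigma_t$ is transverse to $S$ then exactly one of the following holds: $\Sigma_t$ is mostly below $S$, $\Sigma_t$ is mostly above $S$, or $S \cap \Sigma_t$ contains a visible loop.

Give $\Sigma$ a hyperbolic metric. When $\Sigma_t$ is transverse to $S$, we define a region $W_t \subset \Sigma$ as follows. Start with $U \cap \Sigma_t$. Add or delete each maximal disk bounded by a trivial loop of $S \cap \Sigma_t$ so that it agrees with its surroundings. Then make the boundary geodesic, ignoring sets of measure zero. In particular, annuli disappear. Let $e(t)$ be the area of $W_t$ divided by $2\pi$. If $\Sigma_t$ is mostly above $S$ then $e(t) = 0$, and if it is mostly below then $e(t) = 2g-2$.

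We call a saddle of $f|_S$ \textit{essential} if the three level loops adjacent to it are all essential in $\Sigma$.

\begin{Lem}
\label{saddlelem}
Suppose that $f|_S$ has a single critical point between the regular levels $t$ and $t'$, and that it is non-degenerate. Then the loops of $S$ at the two levels can be made disjoint in $\Sigma$. If the critical point is an essential saddle, then its three loops bound a geodesic pair of pants which is added to or removed from $W_t$ to give $W_{t'}$. Otherwise $W_{t'} = W_t$.
\end{Lem}

\begin{proof}
A center creates or deletes a trivial loop. At a saddle, the three adjacent loops bound a pair of pants in $\Sigma$ whose interior misses the other level loops, and this pair of pants passes from one side of $S$ to the other. If one of the three loops is trivial, then the pair of pants lies in an annulus or a disk and $W_t$ does not change.
\end{proof}

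\section{Spanning and splitting}
\label{spansect}

Let $\psi$ be a sweep-out for any Heegaard surface in $M$. Define
$$a(\psi) = \inf_{\Theta'} \max_{\Theta'} \psi, \qquad b(\psi) = \sup_{\Theta'} \min_{\Theta'} \psi,$$
where $\Theta'$ runs over all test graphs. We regard $\psi^{-1}(s)$ as the boundary of $\psi^{-1}([-1,s])$. Then some level of $f$ is mostly below $\psi^{-1}(s)$ if and only if $s > a(\psi)$, and some level is mostly above it if and only if $s < b(\psi)$. Both $a$ and $b$ are continuous for the uniform norm. A test graph can be chosen to miss the spines of $\psi$, so $a(\psi) < 1$ and $b(\psi) > -1$.

\begin{Def}
The sweep-out $\psi$ \textit{spans} $f$ if $a(\psi) < b(\psi)$, and \textit{splits} $f$ if $a(\psi) > b(\psi)$.
\end{Def}

For empty $\mu$ these are the conditions of~\cite{flip, medium}. Note that if $S$ is a level surface of $\psi$ and every surface sufficiently $C^1$-close to $S$ meets every test graph, then $\psi$ splits $f$.

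A surface $S$ is \textit{generic} if it is transverse to $K^\pm$, misses their vertices, and $f|_S$ is Morse with distinct critical values away from the spines. It is \textit{nearly generic} if it meets the spines in finitely many points and
$$\sum_t \bigl(M(t) - 1\bigr) \leq 2,$$
where $t \in (-1,1)$ runs over the critical values of $f|_S$ and $M(t)$ is the sum of the Milnor numbers of the critical points at level $t$. The following lemma describes the moment at which spanning is lost. We prove it in Section~\ref{curvesect}.

\begin{Lem}
\label{translem}
Let $S_0$ be a connected, separating, nearly generic surface of genus $g+k$ such that no level of $f$ is mostly above or mostly below $S_0$. Suppose that $S_0$ is a $C^\infty$ limit of surfaces, each of which has one level mostly above it and another mostly below it. Then $d_\mu(\Sigma) \leq 4k+7$.
\end{Lem}

\begin{Lem}
\label{keylem}
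Let $\psi$ be a sweep-out whose level surfaces are isotopic to the $k$-fold stabilization of $\Sigma$. If $\psi$ splits $f$ then $d_\mu(\Sigma) \leq 4k+7$.
\end{Lem}

\begin{proof}
Some ambient isotopy takes a level surface of $\psi$ to the result of adding $k$ small handles to $\Sigma_0$. This surface misses and separates $\Sigma_{-1/2}$ and $\Sigma_{1/2}$. So there is an isotopy of sweep-outs $\psi_r$, $0 \leq r \leq 1$, such that $\psi_0$ spans $f$ and $\psi_1 = \psi$ splits $f$. By compactness there is $\delta > 0$ with $a(\psi_r) < 1 - \delta$ and $b(\psi_r) > -1 + \delta$ for all $r$. These conditions all survive a small perturbation of the isotopy.

The surfaces $\psi_r^{-1}(s)$ with $|s| \leq 1 - \delta$ form a two-parameter family, and every small perturbation of this family is induced by a perturbation of the isotopy. The sum in the definition of nearly generic is the codimension of the corresponding stratum of functions, and contact of infinite order with a spine has infinite codimension. By multijet transversality~\cite{gg}, we may therefore assume that all these surfaces are nearly generic. (Compare the isotopies of sweep-outs used in~\cite{flip, medium}.)

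Let $r_0$ be the first value at which $a(\psi_r) = b(\psi_r)$, and let $s_0$ be the common value. No level of $f$ is mostly above or below $S_0 = \psi_{r_0}^{-1}(s_0)$. As $r$ increases to $r_0$, the surfaces $\psi_r^{-1}(s)$ with $a(\psi_r) < s < b(\psi_r)$ converge to $S_0$. Now apply Lemma~\ref{translem}.
\end{proof}

\section{Curves}
\label{curvesect}

\begin{proof}[Proof of Lemma~\ref{translem}]
We may assume $d_\mu(\Sigma) \geq 2$, so that Lemma~\ref{nestlem} applies. We will read a path from $\HH^-$ to $\HH^+$ off the level loops, as in~\cite{bs, stomova}, and then shorten it.

\smallskip
\noindent\textit{Step 1: The path.}
Every regular level of $S_0$ contains a visible loop. Since $S_0$ meets the spines in finitely many points, its essential loops at levels near $\pm 1$ are in $\HH^\pm$. Fix regular levels $t_- < t_+$ with this property. Surround the critical values of $f|_{S_0}$ in $[t_-,t_+]$ by small disjoint closed intervals, which we call \textit{windows}. A generic surface close to $S_0$ has the same level loops as $S_0$, up to isotopy, at the ends of the windows and elsewhere in $[t_-,t_+]$ outside them. It has at most three critical points in each window, and at most two windows contain more than one.

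Choose such a surface $S$ that has regular levels $t'$ and $t''$, one mostly above it and the other mostly below it. Call a window a \textit{gap} if some level in it is mostly above or below $S$. A gap contains at least two critical points, so there are at most two gaps.

We claim that visible loops $\alpha$, $\beta$ at the two ends of a gap satisfy $d_\mu(\alpha,\beta) \leq 2$. By exchanging the sides of $S$ if necessary, assume that a level in the gap is mostly above $S$. Let $e_-$ and $e_+$ be the values of $e$ at the ends of the window. They are the same for all surfaces near $S_0$. On $S$ the function $e$ vanishes somewhere in the window, and it changes by at most one at each critical point. Hence $e_- + e_+ \leq 3$.

Let $\tau$ be the critical value of $S_0 = \partial U_0$ in the window. Push $S_0$ slightly outward to a generic surface $S^+ = \partial U^+$, transverse to $\Sigma_\tau$, with $U_0$ in the interior of $U^+$. Counting critical points on $S^+$ gives $2e(\tau) \leq e_- + e_+ + 3 \leq 6$. Since $2g-2 \geq 4$, the level $\Sigma_\tau$ is not mostly below $S^+$. The loops $\alpha$ and $\beta$ are isotopic to loops of $S_0$ at levels arbitrarily near $\tau$, and these project into the interior of $U^+ \cap \Sigma_\tau$. So $\Sigma_\tau$ is not mostly above $S^+$ either. Therefore $S^+ \cap \Sigma_\tau$ contains a visible loop. It is disjoint from $\alpha$ and $\beta$, which proves the claim.

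Choose regular values $t_0 < \dots < t_l$ of $f|_S$, including $t_\pm$, $t'$, $t''$ and the ends of the windows, with at most one critical value between consecutive ones. Take $t_0$ and $t_l$ so near $-1$ and $1$ that all the loops at these two levels are in $\HH^- \cup \HH^+$. At each $t_i \in [t_-,t_+]$ that is not in the interior of a gap, pick a visible loop of $S$. This gives a sequence $\alpha_0, \dots, \alpha_N$ from $\HH^-$ to $\HH^+$. Consecutive loops are disjoint in $\Sigma$, except in at most two places, where their distance is at most two.

\smallskip
\noindent\textit{Step 2: Counting pairs of pants.}
Surger $S$ along all its trivial loops in the levels $\Sigma_{t_i}$, innermost first, to get an embedded surface $S^*$. The genera of the components of $S^*$ sum to at most $g+k$. Between consecutive levels, $S^*$ consists of spheres, annuli whose boundary loops are essential and isotopic in $\Sigma$, and one pair of pants for each essential saddle. Call such a pair of pants \textit{heavy} if its three boundary loops are essential in $S^*$. Let $p$ be the number of heavy pairs of pants, and let $u$ be the number of components of $S^*$ that are tori made up of annuli.

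Let $q$ be the number of essential saddles between the levels $t'$ and $t''$. The corresponding pairs of pants are all heavy. For suppose that one of their boundary loops bounds a disk in $S^*$. The loops of $S^*$ at the levels $t'$ and $t''$ are isotopic to components of $\mu$, so by Lemma~\ref{nestlem} none of them lies in this disk. The disk is then contained in the product region between the two levels, which is impossible because its boundary is essential in $\Sigma$.

Between $t'$ and $t''$ the function $e$ changes by $\pm(2g-2)$. So $q = 2g-2+2j$, where $j$ is the number of essential saddles at which $e$ moves in the opposite direction. These $q$ saddles divide into at most $2j+1$ runs of consecutive saddles along which $e$ is monotone. Along a run the regions $W_t$ are nested, so the geodesic pairs of pants of Lemma~\ref{saddlelem} have disjoint interiors. Thus the loops adjacent to the saddles of one run are pairwise disjoint or equal in $\Sigma$.

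We define a \textit{clique} to be one of the following sets of pairwise disjoint isotopy classes: the loops of a run, the boundary loops of a heavy pair of pants that is not between $t'$ and $t''$, or the single class of level loops on one of the $u$ tori. A component of $S^*$ of genus $\gamma \geq 1$ contains at most $2\gamma-2$ heavy pairs of pants, and a sphere contains none. Since $p > 0$, this gives $p + 2u \leq 2(g+k) - 2$. So the number of cliques is at most
$$(2j+1) + (p - q) + u \leq 2k+1.$$

\smallskip
\noindent\textit{Step 3: Shortening the path.}
Let $i_-$ be the last index with $d_\mu(\alpha_{i_-}, \HH^-) \leq 1$, and let $i_+$ be the first index at or after $i_-$ with $d_\mu(\alpha_{i_+}, \HH^+) \leq 1$. Suppose $i_- < i < i_+$, so that $\alpha_i$ is at distance at least two from $\HH^- \cup \HH^+$. Follow the annuli of $S^*$ starting from $\alpha_i$. They cannot reach the level $t_0$ or $t_l$, so they either close up into a torus or reach a pair of pants. That pair of pants is heavy, since otherwise Lemma~\ref{nestlem} would give a loop of $\HH^- \cup \HH^+$ disjoint from $\alpha_i$. In either case $\alpha_i$ belongs to a clique.

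Now follow the sequence from $\alpha_{i_-}$ to $\alpha_{i_+}$. Each time it enters a clique, jump to the last term before $\alpha_{i_+}$ that lies in the same clique. This uses at most $2k+1$ jumps, each of length at most one, and at most $2k+2$ steps of the original sequence, at most two of which have length two. Hence $d_\mu(\alpha_{i_-}, \alpha_{i_+}) \leq 4k+5$, and so $d_\mu(\Sigma) \leq 4k+7$.
\end{proof}

\section{The examples}
\label{examplesect}

Fix an even integer $m \geq 98$ and put $n = m^2+1$, $v = (m,1)$ and $w = (-1,m)$. Let $G$ be the group of isometries of $\RR^2$ generated by $p \mapsto -p$ and the translations by $2v$ and $2w$. The quotient $P = \RR^2/G$ is a sphere, with cone points at the images of $0$, $v$, $w$ and $v+w$.

The horizontal lines $y \in \ZZ + \frac12$ form a single $G$-orbit, and no rotation in $G$ preserves one of them. So they project to a simple closed curve $A \subset P$. In the same way the vertical lines $x \in \ZZ + \frac12$ project to a simple closed curve $B$. The faces of the graph $\Gamma = A \cup B$ are the images of the unit squares centered at points of $\ZZ^2$. The four faces that contain cone points are bigons and the others are squares.

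In $P \times \RR/\ZZ$, consider the link
$$L = (A \times \{0\}) \cup (B \times \{\tfrac12\}).$$
Let $X$ be the exterior of the union of $L$ with the circle fibers over the centers of all the faces.

Each edge of $\Gamma$ has a dual arc joining the centers of the adjacent faces. The part of $X$ over this arc is a pair of pants, bounded by two fibers and a meridian of $L$, which we call a \textit{wall}. The walls cut $X$ into \textit{blocks}, one for each vertex of $\Gamma$. Cutting a block along $P \times \{0,\frac12\}$ gives two cubes. Each has six lines removed: its four vertical edges, a line across the bottom and a perpendicular line across the top. Such a cube is an ideal octahedron with the six lines as ideal vertices. We color its four sides black, and the four halves of its top and bottom white. The block is the double of the octahedron along the white faces. There are four octahedra around each edge, so making them regular gives the interior of $X$ a complete hyperbolic metric of finite volume, as in~\cite{agol, ct}.

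We obtain a closed manifold $M$ by filling the boundary tori of $X$ one at a time. On the torus belonging to a face $o$, we use the slope of the original meridian plus $\nu_o$ times the fiber, for some integer $\nu_o$. On the two tori belonging to $L$ we use non-meridional slopes. We impose three conditions.
\begin{enumerate}
\item[(F1)] Each slope lies outside the finite exceptional set given by Thurston's hyperbolic Dehn surgery theorem~\cite{thurston}. Thus all the partial fillings are hyperbolic, and the cores of the filling solid tori are distinct closed geodesics in $M$.
\item[(F2)] At each stage, the slope is not the boundary slope of an orientable, incompressible, boundary incompressible surface in the manifold filled so far, all of whose boundary lies on the torus being filled.
\item[(F3)] Each $|\nu_o|$ is greater than $4J$, where $J$ is the constant defined in Section~\ref{twistsect}. It depends only on $m$.
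\end{enumerate}
By Hatcher's theorem~\cite{hatcher}, a compact, orientable, irreducible 3-manifold bounded by one torus has finitely many boundary slopes. Gluing non-trivial knot exteriors to the other boundary tori keeps the surfaces in (F2) essential, so (F2) excludes finitely many slopes at each stage. Hence the conditions can all be met.

Filling only the tori that belong to faces turns $P \times \RR/\ZZ$ into a circle bundle $\pi : N \to P$ containing $L$. Let $E$ be the exterior of $L$ in $N$, so that $M = E \cup V_A \cup V_B$ for solid tori $V_A$ and $V_B$. In $M$, a fiber over a point of a face is homotopic to the core of the solid torus of that face, and a meridian of $L$ is a non-zero power of the core of $V_A$ or $V_B$. So (F1) implies:
\begin{itemize}
\item[$(*)$] In $M$, these fibers and meridians are not null-homotopic, and no such meridian is freely homotopic to such a fiber.
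\end{itemize}

The linear function $h(x,y) = my - x$ vanishes on $v$ and takes the value $n$ on $w$. It induces a \textit{height} function $h : P \to [0,n]$, and we also write $h$ for its composition with $\pi$. For $0 < t < n$ the level set $c_t \subset P$ is a circle that crosses $\Gamma$ transversely. The levels $0$ and $n$ are the images of the segments $[0,v]$ and $[w,w+v]$, each of which crosses $\Gamma$ at $m+1$ points. The vertices of $\Gamma$ have heights in $\ZZ + \frac12$, because $m$ is even.

For small $\epsilon > 0$, put
$$Z^- = E \cap \{h \leq \epsilon\}, \qquad Z^+ = E \cap \{h \geq n - \epsilon\}, \qquad F = E \cap \{h = \epsilon\}.$$
Then $F$ is a torus with $2m+2$ holes, and the part of $E$ between $Z^-$ and $Z^+$ is a product $F \times I$. Each $Z^\pm$ is a product $Q \times I$, where $Q$ is the annulus over the corresponding segment with $m+1$ holes removed. Define
$$H^+ = E \cap \{h \geq \epsilon\}, \qquad H^- = Z^- \cup V_A \cup V_B.$$
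The first is homeomorphic to $Z^+$, a handlebody of genus $m+2$. In $Q$ there are disjoint arcs cutting off a collar of each hole. Their products with $I$ are disks that cut $H^-$ into three solid tori, so $H^-$ is also a handlebody. The common boundary $\Sigma$ is a Heegaard surface of genus $g = m+2$. It is the union of $F$ and $m+1$ annuli in $\partial V_A \cup \partial V_B$. Let $\mu$ be the union of the cores of these annuli. By $(*)$, it satisfies the assumptions of Section~\ref{sweepsect}.

A quarter turn of the plane preserves the grid and normalizes $G$. So the same construction, applied to $h'(x,y) = mx+y$, gives a second Heegaard surface $\Sigma' \subset M$ of genus $g$, with a family of loops $\mu'$. We prove the following lemmas in the next three sections.

\begin{Lem}
\label{smalllem}
The manifold $M$ is non-Haken.
\end{Lem}

\begin{Lem}
\label{farlem}
Both $d_\mu(\Sigma)$ and $d_{\mu'}(\Sigma')$ are greater than $\frac{m}{5} - 5$.
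\end{Lem}

\begin{Lem}
\label{splitlem}
There is a sweep-out $f$ for $\Sigma$ such that, for every $k \geq 0$, some sweep-out for the $k$-fold stabilization of $\Sigma'$ splits $f$.
\end{Lem}

\section{Walls}
\label{wallsect}

The first lemma of this section is a version of Agol's result~\cite{agol} that incompressible surfaces in such a manifold are made of pairs of pants and tubes. We include a proof.

\begin{Lem}
\label{verticallem}
Every closed, connected, two-sided, incompressible surface in $M$ is isotopic to a surface $R$ with $R \cap E = \pi^{-1}(c) \cap E$. Here $c \subset P$ is a non-empty closed 1-manifold that misses the vertices of $\Gamma$, is transverse to $\Gamma$, and meets $\Gamma$ in each of its components.
\end{Lem}

\begin{proof}
Undo the fillings in reverse order. At each stage, isotope the surface to meet the core of the solid torus minimally. If the intersection were non-empty, the part of the surface outside the solid torus would be incompressible and boundary incompressible, contrary to (F2). So the surface can be isotoped into $X$.

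The walls cut $\partial X$ into \textit{cusp annuli}. Each consists of two rectangles, one from each octahedron of a block. Call a surface \textit{prepared} if it misses the walls, meets the filling solid tori in annuli, and meets $\partial X$ in cores of cusp annuli that cross each rectangle once. Our surface can be prepared. We first remove its intersections with the walls that are trivial in the walls. The remaining loops are parallel to the boundaries of the walls, and we push them into the solid tori, outermost first. Among all prepared surfaces in the isotopy class, let $R$ meet the white faces in the fewest components.

Let $R'$ be the intersection of $R$ with a block. It is incompressible in the block, because by $(*)$ no loop of $\partial R'$ lies in a disk of $R$. Hence, by minimality, $R'$ meets the white faces only in arcs. It follows that $R'$ meets each octahedron in disks.

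Suppose that $R'$ has a boundary compression along an arc in a cusp annulus that joins two adjacent loops of $\partial R'$. Since $R'$ is incompressible and the block is irreducible, the component involved is an annulus parallel into the cusp annulus. Pushing it into the solid torus contradicts minimality. So there is no such boundary compression, which has two consequences. First, no arc in a white face has both ends on the same cusp annulus, as we see by taking an outermost one. Second, no disk of $R'$ in an octahedron crosses a rectangle twice. Otherwise, take two arcs in the rectangle that belong to one disk and are as close together as possible. They are adjacent, because any other disk crosses between them an even number of times, and so they give a boundary compression.

The white faces and rectangles of an octahedron form a thickened complete graph on four vertices. The boundary of each disk is a closed path in this graph with no repeated edge, so it has length three or four. The disks in the two octahedra of a block are determined by the same arcs in the white faces, so $R'$ is a union of doubles of such disks. The double of a disk of the first kind is parallel to a wall. The double of a disk of the second kind consists of two parallel copies of walls, joined by an annulus parallel to a cusp annulus. Push these annuli into the solid tori.

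Now $R \cap X$ consists of parallel copies of walls. In the solid torus of a face, $R$ consists of annuli bounded by fibers. The fibers are longitudes, so these annuli can be isotoped, relative to their boundaries, to be unions of fibers. This is the required position. The 1-manifold $c$ is non-empty because $R$ does not lie in a solid torus.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smalllem}]
Since $M$ is hyperbolic, it is irreducible. Suppose that it contains an incompressible surface $R$, placed as in Lemma~\ref{verticallem}. Consider the closed disks $D \subset P$ that are bounded by a component of $c$ and have interior disjoint from $c$. Call such a disk \textit{small} if it contains at most one bigon face of $\Gamma$, or if it contains exactly two but contains neither $A$ nor $B$.

There is a small disk. Indeed, $c$ bounds two disks of the above kind with disjoint interiors. If neither contains fewer than two bigon faces, then each contains exactly two. Since $A$ meets $B$, one of the disks contains neither curve. Choose the position of $R$ and the small disk $D$ so that $D$ contains as few vertices of $\Gamma$ as possible.

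The graph $\Gamma$ is connected and meets $\partial D$, so it cuts $D$ into polygons. We claim that one of the polygons along $\partial D$ has only two or three corners. Give a polygon with $j$ corners the index $1 - j/4$. The indices sum to $\chi(D) = 1$. A face of $\Gamma$ contained in $D$ has index $\frac12$ if it is a bigon, and $0$ otherwise. So if the claim fails, then $D$ contains exactly two bigon faces and every polygon along $\partial D$ has four corners.

In that case $D$ contains a vertex of $\Gamma$, since otherwise an outermost arc would cut off a polygon with two corners. So some polygon along $\partial D$ has a corner at a vertex. It has one side on $\partial D$, two sides running from $\partial D$ to vertices, and a fourth side that is an edge of $\Gamma$. The next polygon along $\partial D$ is then of the same type, and its fourth side continues the same curve $A$ or $B$. Going around $\partial D$, we find that $D$ contains $A$ or $B$. This contradicts smallness and proves the claim.

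Suppose that the polygon has three corners. Slide $c$ across it and just past its vertex. Throughout this motion $\pi^{-1}(c)$ is transverse to $L$, so the motion is induced by an isotopy of $E$, which extends to $M$. The surface $R$ is again placed as in Lemma~\ref{verticallem}, and $D$ has been replaced by a small disk with fewer vertices. This contradicts our choice.

Suppose that the polygon has two corners. A section of $\pi$ over it is a disk between an arc of $L$ and an arc of $\pi^{-1}(c)$. The frontier of a neighborhood of this section, on the side of $\pi^{-1}(c)$ that lies over $D$, is a disk in $E$ that meets $R$ only in its boundary. This loop cuts a component of $R \cap E$ into two pieces. One contains two meridians of $L$ and the other contains a fiber. By $(*)$ neither piece lies in a disk of $R$. So $R$ is compressible, a contradiction.
\end{proof}

\section{Twists}
\label{twistsect}

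We prove Lemma~\ref{farlem} for $\Sigma$. The argument for $\Sigma'$ is identical. It is a ping-pong argument with large Dehn twists, of the kind used in~\cite{koberda, llr}.

Consider the cylinder $\RR^2/\langle 2v \rangle$ and its product with $\RR/\ZZ$, with the lifts of $L$ removed. The function $h$ makes this a product $F \times \RR$. Each point $p \in \ZZ^2$, taken modulo $2v$, determines a loop $\gamma(p) \subset F$, namely the projection of any fiber over the square centered at $p$. We call $h(p)$ the \textit{height} of this loop. There are two loops of each integer height, distinguished by the parity of the second coordinate of $p$. We say that two essential arcs or loops \textit{cross} if they cannot be made disjoint.

\begin{Lem}
\label{crosslem}
\begin{enumerate}
\item The loops with heights in a set of $m+1$ consecutive integers form a pants decomposition of $F$ in which each pair of pants contains one component of $\partial F$.
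\item If $j \geq m+1$, then a loop of height $i$ crosses at least one loop of height $i+j$ and at least one of height $i-j$. If $j \geq 2m+1$, then it crosses both loops of height $i+j$.
\end{enumerate}
\end{Lem}

\begin{proof}
For an integer $t$, the level circle $h = t$ passes once through each square whose center has height within $m/2$ of $t$, and through no others. This proves (1).

For (2), pass to the infinite cyclic cover of $F$ that lies over a level line in $\RR^2$. Its holes correspond to the lines of the grid. The lift of $\gamma(p)$ determined by $p$ separates the two ends of the cover. On the side of the negative end lie the vertical lines to the left of $p$ and the horizontal lines below $p$. If $p' = p + (-a,b)$ with $a, b \geq 1$, then the sets of lines obtained in this way from $p$ and $p'$ are not nested. So the two lifts cannot be made disjoint, and $\gamma(p)$ crosses $\gamma(p')$. The heights differ by $mb + a$, and (2) follows by taking $b = 1$ and $b = 2$.
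\end{proof}

The faces of $\Gamma$ correspond to the loops of heights $0, 1, \dots, n$, and from now on we consider only these. Move the surgery fibers of the four bigon faces within their faces, to heights $\frac14$ and $n - \frac14$, and take $\epsilon < \frac14$. All the surgeries on fibers then lie in the product region between $Z^-$ and $Z^+$. Each has the effect of regluing a level by a power of a Dehn twist. Let $\tau_i$ be the product of the twists $T_\gamma^{\pm\nu_o}$ arising in this way from the two loops of height $i$. For an arc or loop $x \subset F$ put
$$x_{-1} = x, \qquad x_i = \tau_i(x_{i-1}).$$
Thus $x_i$ is the result of pushing $x$ up through $E$ past the surgeries of height $i$, written in the coordinates of the unsurgered product. In particular, a loop $x \subset F$ bounds a disk in $H^+$ exactly when $x_n$ bounds a disk in $Z^+$.

For each of our finitely many loops $\gamma$, fix a base vertex in the annular complex of $\gamma$, as defined in~\cite{mm}. If $x$ is an essential arc or loop that crosses $\gamma$, let $\tw_\gamma(x)$ be the distance from the projection of $x$ to the base vertex. Otherwise put $\tw_\gamma(x) = 0$. There is a constant $C \geq 1$, depending only on $m$, such that the following hold for distinct loops $\gamma$, $\delta$ in our family and all integers $\nu$.
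\begin{enumerate}
\item[(T1)] If $x$ crosses $\gamma$, then so does $T_\gamma^\nu x$, and $\tw_\gamma(x) + \tw_\gamma(T_\gamma^\nu x) \geq |\nu| - C$.
\item[(T2)] If $x$ and $y$ are disjoint and both cross $\gamma$, then $|\tw_\gamma(x) - \tw_\gamma(y)| \leq C$.
\item[(T3)] If $\delta$ is disjoint from $\gamma$, then $T_\delta^\nu x$ crosses $\gamma$ if and only if $x$ does, and $|\tw_\gamma(T_\delta^\nu x) - \tw_\gamma(x)| \leq C$.
\item[(T4)] If $\delta$ crosses $\gamma$ and $\tw_\gamma(x) > C$, then $x$ crosses $\delta$ and $\tw_\delta(x) \leq C$.
\end{enumerate}
The first two are in~\cite[Section 2.4]{mm}. The third holds because $T_\delta$ acts on the annular complex of $\gamma$ by an isometry, preserving the projection of a loop that crosses $\gamma$ and misses $\delta$. The fourth is Behrstock's inequality~\cite{behrstock}. It holds for arcs as well as loops: in a complete hyperbolic metric on the interior of $F$, a geodesic with large $\tw_\gamma$ has a lift that follows a lift of $\gamma$ for a long time, and so crosses a lift of $\delta$ in nearly the same way as $\gamma$ does.

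\begin{Lem}
\label{disklem}
After increasing $C$, the boundary of every essential disk in $Z^-$ with boundary in $F$ crosses a loop $\gamma$ of height $0$ and has $\tw_\gamma \leq C$. The same holds for $Z^+$ and the loops of height $n$.
\end{Lem}

\begin{proof}
Write $Z^- = Q \times I$. There are $m$ fibers in $Q$ that separate consecutive holes. Their products with $I$ are annuli that cut $Z^-$ into $m+1$ pieces, each a pair of pants times $I$. In a middle piece, $F$ consists of the two horizontal pairs of pants. In an end piece, $F$ is a four-holed sphere $Y$, the union of two pairs of pants along a loop $\gamma$ of height $0$. An end piece is the exterior of a trivial two-string tangle. So, up to isotopy, a unique essential loop $z \subset Y$ bounds a disk in it, and $z$ and $\gamma$ fill $Y$.

Let $\Delta$ be an essential disk with boundary in $F$. Isotope it so that $\partial \Delta$ meets the annuli minimally and $\Delta$ meets them only in arcs. If there are no arcs, then $\partial \Delta$ is the loop $z$ of an end piece. Otherwise, an outermost subdisk of $\Delta$ lies in one piece and meets $F$ in an essential arc $\beta$. This cannot happen in a middle piece, since the subdisk would homotope $\beta$ into the boundary of its pair of pants. So $\beta$ lies in the surface $Y$ of an end piece. If the other arc of the subdisk is inessential in its annulus, slide that arc into $F$. If it spans the annulus, take the frontier of a neighborhood of the union of the subdisk and the annulus. In both cases we get a compressing disk for $Y$ disjoint from $\beta$.

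Thus the subarc $\beta$ of $\partial \Delta$ is an essential arc of $Y$ that misses $z$. It therefore crosses $\gamma$, and the projection of $\partial \Delta$ to the annular complex of $\gamma$ is a bounded distance from that of $z$. The argument for $Z^+$ is the same.
\end{proof}

Put $J = (2m+4)C$, taking $C$ large enough to serve for both $\Sigma$ and $\Sigma'$. This is the constant in (F3). For a loop $\gamma$ of height $i$, we say that $x$ is \textit{wound} at $\gamma$ if $\tw_\gamma(x_i) > 2J$, and \textit{tightly wound} if $\tw_\gamma(x_i) > 3J$.

\begin{Lem}
\label{windlem}
Suppose that $x$ is wound at a loop of height $i$.
\begin{enumerate}
\item Then $x$ is tightly wound at every loop whose height is between $i+3m+2$ and $n$.
\item If $y$ is an essential arc or loop disjoint from $x$, and $i+5m+3 \leq n$, then $y$ is wound at a loop of height at most $i+5m+3$.
\end{enumerate}
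\end{Lem}

\begin{proof}
Suppose that $x$ is wound at $\gamma$, of height $i$, and that $\delta$ crosses $\gamma$ and has height $j$ with $m+1 \leq j-i \leq 2m+1$. We first show that $x$ is tightly wound at $\delta$. The $2m$ loops of heights $i+1, \dots, i+m$ are disjoint from $\gamma$, so by (T3) we have $\tw_\gamma(x_{i+m}) > 2J - 2mC > C$. By (T4), $x_{i+m}$ crosses $\delta$ and $\tw_\delta(x_{i+m}) \leq C$. To get from $x_{i+m}$ to $x_j$, we twist about $\delta$ and about at most $2m+1$ other loops, all disjoint from $\delta$. By (T1), (T3) and (F3),
$$\tw_\delta(x_j) > 4J - (2m+3)C > 3J.$$

By Lemma~\ref{crosslem}, $x$ is therefore tightly wound at one loop of each height from $i+m+1$ to $i+2m+1$. Applying the same argument to these loops, with height difference $2m+1$, shows that $x$ is tightly wound at both loops of each height from $i+3m+2$ to $i+4m+2$. Every higher loop crosses one whose height is $m+1$ less, so (1) follows by induction.

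For (2), put $l = i+3m+2$. We claim that $y_{l-1}$ crosses a loop with height between $l$ and $l+2m+1$. Suppose that it crosses no loop of the pants decomposition given by the heights $l, \dots, l+m$. Then either it is a loop $\gamma'$ of this decomposition, or it is an arc in one of the pairs of pants, with both ends on $\partial F$. In the second case, let $\gamma'$ be a loop of the decomposition that bounds this pair of pants. It is a boundary component of a neighborhood of the union of the arc and $\partial F$. In both cases, every loop that crosses $\gamma'$ crosses $y_{l-1}$. Lemma~\ref{crosslem} provides such a loop $m+1$ levels above $\gamma'$, which proves the claim.

Let $\delta$ be a loop of least height $j \geq l$ that crosses $y_{l-1}$. Then $y_{j-1} = y_{l-1}$, so $y_j$ crosses $\delta$. By (1) and (T2), $\tw_\delta(y_j) > 3J - C > 2J$.
\end{proof}

It remains to deal with disks whose boundaries cross $\mu$. We use a surgery argument of a familiar kind (compare~\cite{ms}). The \textit{arc and curve graph} of $F$ has a vertex for each isotopy class of essential arc or non-peripheral essential loop, with edges given by disjointness.

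\begin{Lem}
\label{surgerylem}
Let $x \in \HH^\pm$ meet $\mu$ minimally. Then some component of $x \cap F$ is within distance two, in the arc and curve graph, of a loop that bounds an essential disk in $E \cap H^\pm$.
\end{Lem}

\begin{proof}
Let $x = \partial \Delta$. Among the essential disks in $H^\pm$ whose boundaries meet $\mu$ at most once, choose $\Delta_0$ to meet $\Delta$ in the fewest components. Such disks exist, by the proof of Lemma~\ref{disklem}, and the intersection consists of arcs. If it is non-empty, take an outermost subdisk of $\Delta$, meeting $\Sigma$ in an arc $\beta$. Surgering $\Delta_0$ along this subdisk gives two disks, each of which meets $\Delta$ less than $\Delta_0$ does. If $\beta$ misses $\mu$, then one of them is essential and meets $\mu$ at most once. If $\beta$ meets $\mu$ once, then one of them meets $\mu$ exactly once, and so is essential. Both cases contradict the choice of $\Delta_0$, so $\beta$ meets $\mu$ at least twice. Whether or not $\Delta$ meets $\Delta_0$, some component of $x \cap F$ is thus disjoint from $\partial \Delta_0$.

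If $\partial \Delta_0$ misses $\mu$, put $z = \partial \Delta_0$. Otherwise, let $z$ be the boundary of a neighborhood of the union of $\partial \Delta_0$ and the component of $\mu$ that it meets. In both cases $z$ is a loop in $F$ that is disjoint from $\partial \Delta_0 \cap F$ and bounds an essential disk in $H^\pm$. For $H^+$ we are done. In $H^-$, the disk meets the annuli $Z^- \cap (V_A \cup V_B)$ in loops. By $(*)$ these are trivial in the annuli, so they can be removed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{farlem}]
Take a path of $d$ edges through visible loops from $\HH^-$ to $\HH^+$, and make its loops and $\mu$ geodesic. Choose a component of the intersection of each loop with $F$, using Lemma~\ref{surgerylem} at the two ends. We get a path $z^0, \dots, z^D$ in the arc and curve graph, with $D \leq d+4$, such that $z^0$ bounds a disk in $Z^-$ and $(z^D)_n$ bounds a disk in $Z^+$.

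By Lemma~\ref{disklem}, (T1) and (T3), $z^0$ is wound at a loop of height $0$. Suppose that $D(5m+3) + 3m+2 \leq n$. Applying Lemma~\ref{windlem}(2) repeatedly, we find that $z^D$ is wound at a loop of height at most $D(5m+3)$. By Lemma~\ref{windlem}(1) it is tightly wound at both loops of height $n$, which contradicts Lemma~\ref{disklem}. Therefore
$$d + 4 \geq D > \frac{m^2 - 3m - 1}{5m+3} > \frac{m}{5} - 1. \qedhere$$
\end{proof}

\section{Fibers}
\label{fibersect}

\begin{proof}[Proof of Lemma~\ref{splitlem}]
Choose an irrational number $t'$ between $n/4$ and $3n/4$, and let $c' \subset P$ be the level circle $h' = t'$. In the strip $0 \leq h \leq n$ it is represented by the two segments $h' = \pm t'$, and each of these crosses each $c_t$ once. We have
$$x = \frac{mh' - h}{n}, \qquad y = \frac{h' + mh}{n}.$$
If both segments met the grid at the same height $h$, then eliminating $h$ would show that $t'$ is rational. So for every $t$, at least one of the two points of $c' \cap c_t$ lies in the interior of a face. Also, $c'$ crosses each of the segments $h = 0$ and $h = n$ once, in the interior of a square face. Take $\epsilon$ so small that the arcs $c' \cap \{h \leq \epsilon\}$ and $c' \cap \{h \geq n - \epsilon\}$ miss $\Gamma$. The annuli $\mathcal{A}^-$ and $\mathcal{A}^+$ over these arcs are among those used to cut $Z^-$ and $Z^+$ in Lemma~\ref{disklem}.

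By compactness there is a neighborhood $\mathcal{N}$ of $L$ that misses $\mathcal{A}^\pm$ and, for each $t \in [\epsilon, n-\epsilon]$, misses at least one of the two fibers over $c' \cap c_t$. Perform the surgeries on $L$ well inside $\mathcal{N}$.

For $\epsilon \leq t \leq n-\epsilon$, let $\Sigma_t$ be constructed in the same way as $\Sigma$, using the level $t$ in place of $\epsilon$. Enlarge $V_A$ and $V_B$ slightly as $t$ increases, so that these surfaces are disjoint. They foliate a product region whose complement is two handlebodies. After reparametrizing, they are therefore the middle levels of a sweep-out $f$ for $\Sigma$. Outside $\mathcal{N}$, the surface $\Sigma_t$ agrees with $\pi^{-1}(c_t)$.

Similarly, we can position $\Sigma'$ so that it agrees with $\pi^{-1}(c')$ outside $\mathcal{N}$. Add $k$ unknotted handles to it inside $\mathcal{N}$ and call the result $S$. It suffices to show that every surface $S'$ sufficiently $C^1$-close to $S$ meets every test graph.

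For each $t \in [\epsilon, n-\epsilon]$, one component of $S \cap \Sigma_t$ is a fiber along which the surfaces are transverse. This loop is visible, and it persists in $S'$, uniformly in $t$. So $S'$ meets every test graph in these levels.

Suppose that $S'$ misses a test graph in a level $\Sigma^*$ of $f$ below $\Sigma_\epsilon$. We may assume that $\Sigma^*$ is transverse to $S'$, so that no loop of $S' \cap \Sigma^*$ is visible. Let $\mathcal{A} \subset S'$ be the annulus near $\mathcal{A}^-$ with boundary on $\Sigma_\epsilon$. Each loop of $\mathcal{A} \cap \Sigma^*$ is either trivial in $\mathcal{A}$ or homotopic to a fiber. Being invisible, it is also either trivial in $\Sigma^*$ or homotopic to a meridian of $L$. By $(*)$, it is trivial in both surfaces.

Replace the maximal disks that these loops bound in $\mathcal{A}$ by the disks that they bound in $\Sigma^*$. The result is a homotopy between the two loops of $\partial \mathcal{A}$ inside the product region between $\Sigma^*$ and $\Sigma_\epsilon$. So these loops are isotopic in $\Sigma$. But they are distinct loops of a pants decomposition of $F$, a contradiction. The levels above $\Sigma_{n-\epsilon}$ are handled in the same way, using $\mathcal{A}^+$.
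\end{proof}

\section{Proofs of the main theorems}
\label{proofsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $m = g-2$, and let $M$, $\Sigma$ and $\Sigma'$ be as in Section~\ref{examplesect}. The manifold $M$ is hyperbolic by (F1) and non-Haken by Lemma~\ref{smalllem}. By Lemma~\ref{farlem}, both $d_\mu(\Sigma)$ and $d_{\mu'}(\Sigma')$ are at least two, so both surfaces are strongly irreducible.

Suppose that the $k$-fold stabilizations of $\Sigma$ and $\Sigma'$ are isotopic. By Lemma~\ref{splitlem}, there is a sweep-out that splits $f$ and whose level surfaces are isotopic to the $k$-fold stabilization of $\Sigma$. Lemmas~\ref{keylem} and~\ref{farlem} give
$$4k+7 \geq d_\mu(\Sigma) > \frac{g-2}{5} - 5.$$
Hence $k > \frac{g}{20} - 4$, and the stable genus is greater than $\frac{21}{20} g - 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distthm}]
Let $g+k$ be the stable genus, and suppose that $d(\Sigma) > 4k+7$. Then $M$ is irreducible. Take $\mu$ to be empty, and let $\psi'$ be a sweep-out for $\Sigma'$ in general position with respect to $f$. Johnson~\cite{flip, bounding} shows that either $\psi'$ spans $f$, or there is a non-trivial interval $[s_1,s_2]$ such that no level of $f$ is mostly above or below $\psi'^{-1}(s)$ for any $s$ in it. He also shows, using~\cite{sthompson}, that in the first case $\Sigma'$ is isotopic to $\Sigma$ or to a stabilization of $\Sigma$. So the second case holds, and every test graph meets both $\psi'^{-1}(s_1)$ and $\psi'^{-1}(s_2)$.

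Stabilize a level surface of $\psi'$ between these two, inside the product region that they bound, until its genus is $g+k$. The result separates the two ends of the region, as does every nearby surface. All these surfaces therefore meet every test graph, so a sweep-out that has the stabilized surface as a level splits $f$. This contradicts Lemma~\ref{keylem}.
\end{proof}

\end{document}
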